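\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\PP{\mathcal{P}}
\def\Re{\operatorname{Re}}
\def\id{\mathrm{id}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Systems with Fuchsian linear part: convergence]{Systems with Fuchsian linear part: convergence and divergence of corrections, analytic normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~D.~Costin showed that a nonlinear system with a nonresonant Fuchsian linear part has, on a domain containing all its finite singularities, a unique formal normal form and a unique formal correction which makes it linearizable. Both are shown here to be governed by the sum $A_\infty$ of the residues. They exist for all nonlinearities exactly when $A_\infty$ is nonresonant.

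Under a Poincar\'e or a Bruno condition on $A_\infty$ alone, the normal form converges. If moreover $0$ is outside the convex hull of the spectrum of $A_\infty$ and the domain is large, then the correction and the linearization converge. The number of singularities is arbitrary and the residues need not commute. If $0$ is in the convex hull, the correction generically diverges, whatever the arithmetic of the eigenvalues. In dimension one the Bruno condition is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $S\ge0$, let $p_0,\dots,p_{S+1}\in\CC$ be distinct, and let $A_0,\dots,A_{S+1}$ be complex $d\times d$ matrices. Put
$$A(x)=\sum_{j=0}^{S+1}\frac{A_j}{x-p_j},\qquad Q(x)=\prod_{j=0}^{S+1}(x-p_j),\qquad A_\infty=\sum_{j=0}^{S+1}A_j .$$
We consider the systems
\be\label{E}
E[f]:\qquad \frac{du}{dx}=A(x)u+\frac{f(x,u)}{Q(x)},\qquad u\in\CC^d,\quad f=O(|u|^2),
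\ee
for $x$ in a simply connected domain $D$ containing every $p_j$.

Costin \cite{C} proved, under nonresonance assumptions at all $S+3$ singular points, that there is a unique formal series $\phi$ in $u$, of degree at most $S$ in $x$, such that $E[f-\phi]$ is formally linearizable over $D$. She also proved that $E[f]$ has a unique formal normal form $E[\psi]$, with $\psi$ of the same type. This paper finds the exact condition for these series to exist, and studies when they converge.

\subsection{Motivation}

The correction $\phi$ measures the failure of linearizability, which in turn is related to the absence of single-valued first integrals \cite{CK}. But $E[f-\phi]$ is an actual differential equation only if $\phi$ converges. Similarly, normal forms give an analytic classification only if the normalizing maps converge.

For germs of vector fields, \'Ecalle and Vallet \cite{EV} proved that the analogous correction converges under Bruno's condition. It is suggested in \cite[\S2.2]{C} that a Siegel or Bruno condition is also what is needed for \eqref{E}. We confirm this for the normal form. For the correction there is a further obstruction, which is geometric rather than arithmetic.

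\subsection{Notations used}\label{not}

Let $\NN=\{0,1,\dots\}$ and $(\delta)_a=\delta(\delta+1)\cdots(\delta+a-1)$. The space of homogeneous polynomial maps $\CC^d\to\CC^d$ of degree $n$ is $\PP_n$; its norm $\|\cdot\|$ is described in \S\ref{norms}. The differential in the variable of $\CC^d$ is written $d$, and $|f|_r=\sup\{|f(x,u)|:|x|\le r,\ |u|\le r\}$.

A \emph{series over} an open set $U\subset\CC$ is a formal sum $g=\sum_{n\ge2}g_n$ with $g_n:U\to\PP_n$ holomorphic. It \emph{converges} if on each compact subset of $U$ we have $\|g_n\|\le C^n$ for some $C$, and \emph{diverges} otherwise. It is \emph{reduced} if each $g_n$ is a polynomial in $x$ of degree at most $S$. The Fr\'echet space of holomorphic maps $f:D\times\CC^d\to\CC^d$ with $f=O(|u|^2)$ is denoted by $\mathcal O(D)$.

Write $P=QA=x^{S+1}A_\infty+P^\flat$, so that $\deg P^\flat\le S$, and
$$(J_Mq)(u)=dq(u)\,Mu-Mq(u),\qquad L=Q(x)\partial_x+J_{P(x)} .$$
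We say that $\id+h$ \emph{takes $E[g]$ to $E[f]$} if $u=w+h(x,w)$ formally maps solutions of $E[g]$ to solutions of $E[f]$, that is, if
\be\label{conj}
Lh+(I+dh)\,g=f(x,w+h).
\ee

\subsection{Prior results}

\subsubsection{Formal results}
The case $S=0$, with coefficients polynomial in $x$, is treated in \cite{C1}. The general case is \cite[Theorems 3 and 4]{C}, where condition (NR) below is imposed on each of $A_0,\dots,A_{S+1},A_\infty$. For $d=1$, $S=0$ the underlying linear problem is one of expansion in Jacobi series. Such expansions require a condition only on the sum of the two parameters \cite{Ca}; see also \cite{CD}.

\subsubsection{Convergence}
The closest earlier result, and to our knowledge the only convergence theorem for this correction, is in \cite{C2}. There $S=0$, and $A_0,A_1$ are simultaneously diagonalizable, with nonresonant eigenvalues of positive real part. The correction and the linearization are shown to converge if $D$ contains a sufficiently large, explicitly given, disk.

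\subsubsection{Methods used here}
The index computation in Lemma~\ref{div} is that of Malgrange \cite{Ma}. Obtaining polynomial normal forms by gluing in a model at infinity goes back to Birkhoff; nonlinear versions appear in \cite{Lo} and \cite{RT}. Deducing generic divergence from polynomial dependence on parameters, by means of potential theory, is an idea of Ilyashenko \cite{Il} and P\'erez-Marco \cite{PM}.

\section{Main results}

\subsection{Setting}

Let $f$ be a series over $D$. A \emph{correction} of $f$ is a pair $(\phi,h)$ of series over $D$, with $\phi$ reduced, such that $\id+h$ takes $E[0]$ to $E[f-\phi]$. A \emph{normalization} of $f$ is a pair $(\psi,\tilde h)$ of series over $D$, with $\psi$ reduced, such that $\id+\tilde h$ takes $E[\psi]$ to $E[f]$.

Let $\lambda=(\lambda_1,\dots,\lambda_d)$ list the eigenvalues of $A_\infty$, and let $\Lambda\subset\CC$ be their convex hull. Three conditions will be used. All of them concern $A_\infty$ only.

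\smallskip
\noindent\textbf{(NR)} $\kappa+m\cdot\lambda-\lambda_i\ne0$ for all $\kappa\in\NN$, all $m\in\NN^d$ with $|m|\ge2$, and all $i$.

\smallskip
\noindent\textbf{(P)} $\Lambda\cap(-\infty,0]=\emptyset$.

\smallskip
\noindent\textbf{(B)} $A_\infty$ is diagonalizable, no two $\lambda_i$ differ by a nonzero integer, and the numbers
$$\omega(N)=\min_{2\le|m|\le N}\ \min_i\ \big|e^{2\pi\ii\, m\cdot\lambda}-e^{2\pi\ii\lambda_i}\big|$$
are positive and satisfy $\sum_{\nu\ge1}2^{-\nu}\log(1/\omega(2^\nu))<\infty$.

\smallskip
The Bruno condition (B) implies (NR), and holds for almost every $A_\infty$.

\subsection{Main results}

\begin{Theorem}\label{Tformal}
If {\rm(NR)} holds, every series $f$ over $D$ has exactly one correction and exactly one normalization. If {\rm(NR)} fails, some polynomial $f$ has neither.
\end{Theorem}

\begin{Theorem}\label{Tconv}
Assume {\rm(NR)}, $0\notin\Lambda$, and one of {\rm(P)}, {\rm(B)}. There is $R$, depending only on the linear part, such that if $D\supset\{|x|\le R\}$ and $f$ converges over $D$, then $\phi$ and $h$ converge over $D$.
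\end{Theorem}

The hypothesis $0\notin\Lambda$ is sharp:

\begin{Theorem}\label{Tdiv}
Fix the points $p_j$ and a matrix $A_\infty$ satisfying {\rm(NR)} and $0\in\Lambda$. In the affine space of all $(A_0,\dots,A_{S+1})$ with sum $A_\infty$ there is a pluripolar set, hence a set of measure zero, outside which the following holds: $\phi$ diverges for a residual set of $f\in\mathcal O(\CC)$.
\end{Theorem}

For normal forms, neither that hypothesis nor a large domain is needed:

\begin{Theorem}\label{Tnf}
Assume {\rm(NR)} and one of {\rm(P)}, {\rm(B)}. For every simply connected $D$ containing the $p_j$, and every $f$ convergent over $D$, the series $\psi$ and $\tilde h$ converge over $D$.
\end{Theorem}

Finally, the arithmetic condition cannot be weakened in dimension one, and the size condition in Theorem~\ref{Tconv} cannot be dropped.

\begin{Theorem}\label{Tsharp}
Let $d=1$.

{\rm(i)} If $A_\infty$ is a negative irrational number which is not a Bruno number, then $h$ and $\tilde h$ diverge for a residual set of $f\in\mathcal O(\CC)$.

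{\rm(ii)} Let $R>1$, $D=\{|x|<R\}$ and $A(x)=\frac{1+3R\ii}{x}+\frac{1-3R\ii}{x-1}$. Then $\phi$ diverges for a residual set of $f\in\mathcal O(D)$.
\end{Theorem}

\noindent\textbf{Remarks.}

\textbf{1.} Suppose $A_\infty$ satisfies (B). Then, for all residues with sum $A_\infty$ outside a pluripolar set, \emph{the correction of every entire $f$ converges if and only if $0\notin\Lambda$.} For $d\le2$ almost every $A_\infty$ has $0\notin\Lambda$. For $d\ge3$ a nonempty open set of matrices has $0\in\Lambda$. Hence for $d\ge3$ no condition of full measure on $(A_0,\dots,A_{S+1})$, such as a Siegel or Bruno condition at all the singular points, implies convergence of $\phi$.

\textbf{2.} For $d=1$ there is no exceptional set. Every entire $f$ has a convergent correction $(\phi,h)$ if and only if $A_\infty\notin(-\infty,0]$ or $A_\infty$ is a Bruno number. The same is true of normalizations.

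\textbf{3.} Under (P), Theorem~\ref{Tconv} holds with any $R>\max|p_j|$ such that, for some Hermitian product and some $\sigma$ with $\Re\sigma>0$,
$$\Re\langle\sigma xA(x)v,v\rangle>0\qquad(|x|=R,\ v\ne0).$$
For instance, if the $A_j$ are Hermitian and nonnegative and $A_\infty$ is positive definite, every $R>\max|p_j|$ will do.

\textbf{4.} Under the hypotheses of Theorem~\ref{Tnf}, two convergent systems are equivalent by a convergent map $\id+h$ if and only if they have the same $\psi$.

\smallskip
\noindent\textbf{Comments about the scope.} The linear parts treated in \cite{C2} satisfy (P). The disk used there is described differently and may be smaller than that of Remark 3; the optimal domain is not determined here. Nor do we determine the exceptional set in Theorem~\ref{Tdiv}, or whether the divergence there occurs for polynomial $f$.

\section{Proofs}

\subsection{The structure of the proofs}

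For the correction it is convenient to use the inverse map $\id+k=(\id+h)^{-1}$, because then the unknown $\phi$ is not composed with another unknown. By \eqref{conj}, $\id+k$ takes $E[g]$ to $E[0]$ if and only if
\be\label{keq}
Lk+(I+dk)\,g=0 .
\ee
Corrections and normalizations are therefore the solutions of the recursions
\begin{align}
Lk_n-\phi_n&=-f_n-\sum_{a+b=n+1}dk_a\,(f_b-\phi_b),\label{rec1}\\
L\tilde h_n+\psi_n&=\big[f(x,w+\tilde h)\big]_n-\sum_{a+b=n+1}d\tilde h_a\,\psi_b .\label{rec2}
\end{align}
Here $a,b\ge2$, so the right sides contain only unknowns of degree less than $n$. All these equations are preserved by the \emph{rescaling} $g_n\mapsto\eps^{n-1}g_n$ of every series involved. Thus a convergent series may be assumed as small as needed over a given compact set.

We first state four lemmas and deduce the theorems from them. The lemmas are proved in \S\ref{PL}. Standard facts are collected in \S\ref{App}.

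\subsection{The fundamental lemmas}\label{FL}

The first lemma is a division theorem. It is \cite[Lemma 5]{C} without the assumptions at the finite singularities.

\begin{Lemma}\label{div}
Fix $n\ge2$, and suppose that $\kappa+J_{A_\infty}$ is invertible on $\PP_n$ for all $\kappa\in\NN$.

{\rm(a)} Every holomorphic $g:D\to\PP_n$ is uniquely of the form $g=Ly+\phi$, with $y$ holomorphic on $D$ and $\phi=:\Pi g$ a polynomial of degree at most $S$. If $\Delta\Subset D$ is a smoothly bounded Jordan domain containing the $p_j$, then $y,y',\phi$ are bounded on $\Delta$ by $C_{n,\Delta}\sup_\Delta\|g\|$.

{\rm(b)} If $g$ is a polynomial in $x$, so is $y$, and $\deg y\le\deg g-S-1$. If $g$ is a polynomial in $x$ and the coefficients of $P^\flat$, with $Q$ and $A_\infty$ fixed, then so are $y$ and $\phi$, and their total degrees are at most that of $g$.

If instead some $\kappa+J_{A_\infty}$ is singular, then some polynomial $g$ has no decomposition as in {\rm(a)}.
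\end{Lemma}

Suppose $0\notin\Lambda$, and choose $\sigma\in\CC$ with $\Re(\sigma z)>0$ for $z\in\Lambda$. If (P) holds, then $0$ is not in the convex hull of $\Lambda\cup\{1\}$, and we take $\Re\sigma>0$. If (P) fails, then $\Lambda$ contains a negative number, so $\Re\sigma<0$. Declare orthonormal a Jordan basis of $A_\infty$ in which the nilpotent part is small. Since $xA(x)\to A_\infty$, after multiplying $\sigma$ by a positive number we find $R_0>\max|p_j|$ such that
\be\label{pos}
\Re\langle\sigma xA(x)v,v\rangle\ge2|v|^2\qquad(v\in\CC^d)
\ee
for all $|x|\ge R_0$.

\begin{Lemma}\label{est}
Assume {\rm(NR)}. Suppose that $\Re\sigma>0$, that $R>\max|p_j|$, and that \eqref{pos} holds for $|x|=R$. Then for all $n\ge2$ and all $\PP_n$-valued $g$ holomorphic near $\{|x|\le R\}$, the decomposition $g=Ly+\phi$ satisfies
$$n\|y\|_{H^1}+\|\phi\|_{H^1}\le C\|g\|_{H^1}.$$
Here $H^1$ is the Sobolev space of the circle $|x|=R$, and $C$ is independent of $n$.
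\end{Lemma}

Given $R>R_0$, let $X$ be the Banach space of series $g$ over $\{R_0<|x|<R\}$ whose coefficients are continuous up to the boundary, with norm $\|g\|_X=\sum_n\sup_x\|g_n(x)\|$. Under (B), equation \eqref{keq} has a unique solution $k[g]$ over this annulus, and each $k_n[g]$ is a continuous polynomial function of $g\in X$ (\S\ref{transp}). The next lemma says that the small divisors cause no loss of domain on the inner circle.

\begin{Lemma}\label{ann}
Assume that {\rm(B)} holds, $0\notin\Lambda$, and {\rm(P)} fails. There are $R>R_0$ and $\eps,C>0$ such that
$$\sum_{n\ge2}n\max_{|x|=R_0}\|k_n[g](x)\|\le C\qquad\text{whenever }\|g\|_X<\eps .$$
\end{Lemma}

\begin{Lemma}\label{glue}
Let $U_1,U_2\subset\CC$ be open, with $U_1$ bounded and $\overline{U_1\setminus U_2}\cap\overline{U_2\setminus U_1}=\emptyset$. Let $f$ converge over $U_1$. Suppose that $k$ converges over a neighborhood of $\overline{U_1\cap U_2}$, and that $\id+k$ takes $E[f]$ to $E[0]$ over $U_1\cap U_2$.

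Then there are a series $g$, convergent over $U_1\cup U_2$, and a map $\id+h^1$, convergent over $U_1$, which takes $E[g]$ to $E[f]$. If $U_1\cup U_2=\CC$, then $g$ can be taken reduced.
\end{Lemma}

\subsection{Proof of Theorem \ref{Tformal}}

The eigenvalues of $J_{A_\infty}$ on $\PP_n$ are $m\cdot\lambda-\lambda_i$ with $|m|=n$ \cite[Lemma 6]{C}. So under (NR), Lemma~\ref{div} solves \eqref{rec1} and \eqref{rec2} uniquely, degree by degree.

If (NR) fails, let $n$ be the least value of $|m|$ for which it fails. Take for $f=f_n$ the polynomial given by the last statement of Lemma~\ref{div}. By uniqueness, all the unknowns of degree less than $n$ vanish. Then neither \eqref{rec1} nor \eqref{rec2} can be solved in degree $n$. \qed

\subsection{Proof of Theorem \ref{Tconv}}

By \S\ref{transp} it suffices to show that $\phi$ converges and that $k(x_0,\cdot)$ converges at one regular point $x_0\in D$.

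\subsubsection{The case where {\rm(P)} holds}\label{caseP}

Take $R=R_0$, or any $R$ as in Remark 3, scaling $\sigma$ so that \eqref{pos} holds for $|x|=R$. Let
$$\Sigma_N=\sum_{n=2}^N\big(n\|k_n\|_{H^1}+\|\phi_n\|_{H^1}\big),\qquad\Sigma_1=0 .$$
Since $H^1$ is an algebra, \eqref{N2} gives $\|dk_a\,g_b\|_{H^1}\le Ca\|k_a\|_{H^1}\|g_b\|_{H^1}$. Put $\eps=\sum_n\|f_n\|_{H^1}$. By Lemma~\ref{est} and \eqref{rec1}, as long as $\Sigma_{N-1}\le1$,
\be\label{maj}
\Sigma_N\le C'\big(\eps+\Sigma_{N-1}^2\big).
\ee
After rescaling $\eps$ is small, and induction gives $\Sigma_N\le2C'\eps$ for all $N$. This proves the theorem under (P).

For later use, note that $(\psi,\tilde h)$ converges in the same situation. Define $\Sigma_N$ with $\tilde h,\psi$ in place of $k,\phi$. By \eqref{N2},
$$\sum_{n\le N}\big\|[f(x,w+\tilde h)]_n\big\|_{H^1}\le\sum_bC^b\|f_b\|_{H^1}(1+\Sigma_{N-1})^b .$$
So \eqref{rec2} gives \eqref{maj} with $\eps=\sum_b(2C)^b\|f_b\|_{H^1}$, which is again small after rescaling.

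\subsubsection{The case where {\rm(P)} fails}

Now (B) holds. Take $R$ from Lemma~\ref{ann}. We shall choose $\phi$ so that $k[f-\phi]$ extends from the annulus to the disk $|x|<R$.

For a $\PP_n$-valued function $y$ on the annulus write $y=y_++y_-$, where $y_-$ is the part of the Laurent series with negative powers. Then $Ly_-=O(x^S)$ at infinity. Let $\mathcal Fy$ be the polynomial part of $Ly_-$. It involves only the coefficients of $x^{-1},\dots,x^{-S-1}$ in $y$, so by \eqref{N3}
\be\label{Fb}
\max_{|x|\le R}\|\mathcal Fy\|\le Cn\max_{|x|=R_0}\|y\| .
\ee
Suppose that $Ly$ extends holomorphically to $|x|<R$. Then $Ly_-=Ly-Ly_+$ is entire, so $Ly_-=\mathcal Fy$. This has two consequences.

(a) If in addition $\mathcal Fy=0$, then $y$ extends to the disk. Indeed, $L$ is injective on the annulus (\S\ref{transp}), so $y_-=0$.

(b) If $Ly=\phi$ is a polynomial of degree at most $S$, then $\mathcal Fy=\phi$. Indeed, $Ly_++(\mathcal Fy-\phi)=0$ on the disk, and Lemma~\ref{div} applies.

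Let $Y\subset X$ be the closed subspace of reduced series, and put
$$G(g)=\sum_{n\ge2}\mathcal F\,k_n[g].$$
By Lemma~\ref{ann} and \eqref{Fb}, on the ball $\|g\|_X<\eps$ the partial sums are uniformly bounded polynomial maps, and they converge pointwise in $Y$. Hence $G$ is holomorphic there. We have $G(0)=0$, and the linear term of $k[g]$ is $-L^{-1}g$. By (b), $G'(0)\phi=-\phi$ for $\phi\in Y$.

After rescaling, $f$ is small in $X$. The implicit function theorem gives a small $\phi\in Y$ with $G(f-\phi)=0$. Put $g=f-\phi$ and $k=k[g]$. The coefficients of $g$ are holomorphic for $|x|<R$, and $Lk_n=-g_n-\sum dk_a\,g_b$. By (a) and induction on $n$, every $k_n$ extends to $|x|<R$.

By uniqueness over this disk, $\phi$ and $k$ are the series of Theorem~\ref{Tformal}. The first converges because it lies in $Y$, and the second converges for $|x|=R_0$ by Lemma~\ref{ann}. \qed

\subsection{Proof of Theorem \ref{Tdiv}}

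For fixed $A_\infty$, the residues are parametrized affinely and bijectively by the coefficients of $P^\flat$. Let $\mathcal G$ be the set of $P^\flat$ for which $\phi$ converges on a nonmeager subset of $\mathcal O(\CC)$. We assume that $\mathcal G$ is not pluripolar and derive a contradiction.

\subsubsection{An upper bound}\label{upper}

By \eqref{rec1} and Lemma~\ref{div}(a), $\phi_n$ is a continuous polynomial function of $f$ of degree at most $n-1$. Let $\phi_n^{(j)}$ be its homogeneous part of degree $j$. If $f$ is a polynomial of degree at most $a$ in $x$, then $\phi_n^{(j)}(f)$ and $k_n^{(j)}(f)$ are polynomials in $(x,P^\flat)$ of total degree at most $ja$. This follows by induction from \eqref{rec1} and Lemma~\ref{div}(b).

For an integer $r\ge1$, let $\mathcal G_r$ be the set of $P^\flat$, with coefficients bounded by $r$, such that
$$|\phi_n^{(j)}(f)|_1\le r^n|f|_r^{\,j}\qquad\text{for all $n$, $j$ and all polynomial $f$.}$$
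These sets are compact. By Lemma~\ref{unif} and Cauchy's inequalities they cover $\mathcal G$. So some $\mathcal G_r$ is not pluripolar.

We use the Bernstein--Walsh--Siciak inequality \cite[Chapter 5]{Kl}: if $K_0$ is compact and not pluripolar, and $K$ is compact, there is $b\ge1$ with $\sup_K|p|\le b^{\deg p}\sup_{K_0}|p|$ for all polynomials $p$. Take $K_0=\mathcal G_r$, and let $K$ correspond to the family
\be\label{Ps}
P(x)=x^{S+1}A_\infty-s\,x^SI
\ee
with $|s|=1$. For these linear parts, and every polynomial $f$ of degree at most $a$ in $x$, we obtain
\be\label{ub}
|\phi_n^{(j)}(f)|_1\le r^n\big(b^a|f|_r\big)^j .
\ee

\subsubsection{A family of test systems}\label{test}

This step uses only (NR) and the form \eqref{Ps} of $P$, with any $s\in\CC$.

Choose linear forms $\xi_i$ of norm one with $\xi_i(A_\infty u)=\lambda_i\xi_i(u)$. They need not be independent. Let $\ell\ge1$ be an integer, and let $m\in\NN^d$ with $|m|=n\ge2$. Put
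$$V_j(u)=\xi_1(u)^j\prod_i\xi_i(u)^{m_i}\cdot u\ \in\PP_{n+j+1},\qquad\delta_j=m\cdot\lambda+j\lambda_1 .$$
Then $J_{A_\infty}V_j=\delta_jV_j$ and $J_IV_j=(n+j)V_j$. By (NR), $-\delta_j\notin\NN$. For a scalar polynomial $y(x)$ we have $L(yV_j)=(L_jy)V_j$, where
$$L_j=Q\partial_x+\delta_jx^{S+1}-(n+j)\,s\,x^S .$$
Hence $\Pi(yV_j)=(\Pi_jy)V_j$, where $\Pi_jy$ is the remainder of degree at most $S$ of $y$ modulo $L_j\CC[x]$.

Direct differentiation shows that $H_t(x,w)=w/(1-tx^\ell\xi_1(w))$ takes $E[0]$ to $E[tF]$, where
$$F=\big(\ell x^{\ell-1}Q+\lambda_1x^{\ell+S+1}-sx^{\ell+S}\big)\,\xi_1(u)\,u .$$
Consider
\be\label{ftest}
f=tF+\tau x^{S+\ell}V_0 .
\ee
Its correction depends polynomially on $(t,\tau)$ in each degree. By uniqueness at $\tau=0$ it has the form
$$\phi=\tau\dot\phi+O(\tau^2),\qquad \id+h=H_t\circ\big(\id+\tau y+O(\tau^2)\big).$$
The terms of order $\tau$ in \eqref{conj} give $Ly=H_t^*(x^{S+\ell}V_0-\dot\phi)$, where $H_t^*V=(dH_t)^{-1}\,V\circ H_t$. Therefore
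\be\label{var}
\Pi\,H_t^*\big(x^{S+\ell}V_0-\dot\phi\big)=0 .
\ee
Since $H_t$ is tangent to the identity, \eqref{var} determines the reduced series $\dot\phi$ degree by degree.

From $dH_t(w)\,w=w/(1-tx^\ell\xi_1(w))^2$ we get
$$H_t^*V_i=(1-tx^\ell\xi_1)^{-(n+i-1)}V_i=\sum_{j\ge i}\binom{n+j-2}{j-i}(tx^\ell)^{j-i}\,V_j .$$
So the solution of \eqref{var} is $\dot\phi=\sum_{j\ge0}t^j\varphi_j(x)V_j$, where, with $\varphi_{-1}=-x^S$,
\be\label{recphi}
\varphi_j=-\sum_{\nu=1}^{j+1}b_{j\nu}\,\Pi_j\big(x^{\nu\ell}\varphi_{j-\nu}\big),\qquad b_{j\nu}=\binom{n+j-2}{\min(\nu,j)} .
\ee

\subsubsection{Absence of cancellation}

\begin{Lemma}\label{dom}
Fix an integer $N\ge1$, put $n=N\ell$, and let $\ell\to\infty$. Let $\mu_j(a)$ be nonzero numbers depending on $\ell$. Suppose there is $\beta>0$ such that, for all fixed $j\ge0$ and $\nu\ge2$,
$$\liminf|\mu_j(\ell)|^{1/\ell}\ge\beta,\qquad\limsup\Big|\frac{\mu_j(\nu\ell)}{\mu_j(\ell)}\Big|^{1/\ell}<\beta^{\nu-1}.$$
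Define $c_{-1}=-1$ and
\be\label{recc}
c_j=-\sum_{\nu=1}^{j+1}b_{j\nu}\,\mu_j(\nu\ell)\,c_{j-\nu}.
\ee
Then $\liminf|c_j|^{1/\ell}\ge\beta^{j+1}$ for every fixed $j$.
\end{Lemma}

\begin{proof}
We show by induction on $j$ that $\liminf|c_j/c_{j-1}|^{1/\ell}\ge\beta$. The induction hypothesis gives $\limsup|c_{j-\nu}/c_{j-1}|^{1/\ell}\le\beta^{1-\nu}$. Also $1\le b_{j\nu}\le(n+j)^j$. So each term of \eqref{recc} with $\nu\ge2$ is exponentially smaller than the term with $\nu=1$. Hence $|c_j|\ge\frac12|\mu_j(\ell)c_{j-1}|$ for large $\ell$.
\end{proof}

\subsubsection{Conclusion}\label{concl}

Regard $\varphi_j$ as a polynomial in $(x,s)$. The map $\Pi_j$ does not raise the total degree. For $a\ge1$, modulo terms of total degree less than $S+a$,
$$L_jx^{a-1}\equiv(a-1+\delta_j)\,x^{S+a}-(n+j)\,s\,x^{S+a-1},$$
and hence, by induction on $a$,
$$\Pi_jx^{S+a}\equiv\mu_j(a)\,s^ax^S,\qquad\mu_j(a)=\frac{(n+j)^a}{(\delta_j)_a}.$$
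By \eqref{recphi}, $\varphi_j$ equals $c_j\,s^{(j+1)\ell}x^S$ plus terms of lower total degree, with $c_j$ given by \eqref{recc}.

Now we use $0\in\Lambda$. Write $0=\sum\alpha_i\lambda_i$ with $\alpha_i\ge0$ and $\sum\alpha_i=1$. Fix an integer $N\ge br$. For $n=N\ell$ choose $m$ with $|m|=n$ and $|m_i-n\alpha_i|\le1$. Then for fixed $j$ the number $\delta_j$ stays bounded as $\ell\to\infty$. In particular $|(\delta_j)_\ell|\le\ell^{O(1)}\ell!$, and Stirling's formula gives
$$\liminf|\mu_j(\ell)|^{1/\ell}\ge eN,\qquad\lim\Big|\frac{\mu_j(\nu\ell)}{\mu_j(\ell)}\Big|^{1/\ell}=(eN)^{\nu-1}\nu^{-\nu}.$$
By Lemma~\ref{dom},
\be\label{lb}
\liminf|c_j|^{1/\ell}\ge(eN)^{j+1}.
\ee

On the other hand, $\varphi_jV_j$ is the coefficient of $t^j\tau$ in $\phi^{(j+1)}_{n+j+1}(f)$, for $f$ as in \eqref{ftest}. This $f$ has degree at most $\ell+S+1$ in $x$. For $|s|=|t|=1$ and $|\tau|=r^{-n}$ it satisfies $|f|_r\le C\ell r^\ell$. So \eqref{ub} and Cauchy's inequality in $(t,\tau)$ give
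$$|\varphi_jV_j|_1\le r^{2n+j+1}\big(C\ell\,(br)^\ell\big)^{j+1}\qquad(|s|=1).$$
Fix a unit vector $u^*$ with $\eta=\min_i|\xi_i(u^*)|>0$. Then $|V_j(u^*)|\ge\eta^{n+j}$, and Cauchy's inequality in $(x,s)$ yields
$$\limsup|c_j|^{1/\ell}\le(r^2/\eta)^N(br)^{j+1}.$$
Together with \eqref{lb} and $N\ge br$, this gives $e^{j+1}\le(r^2/\eta)^N$ for every $j$, which is impossible. \qed

\subsection{Proof of Theorem \ref{Tnf}}

Fix a Jordan domain $\Delta\Subset D$ containing the $p_j$. It suffices to find a convergent normalization over $\Delta$. By uniqueness it is the restriction of $(\psi,\tilde h)$, and convergence over $D$ then follows from \S\ref{transp}.

Let $\zeta$ map $\CC\setminus\overline\Delta$ conformally onto $\{|\zeta|>1\}$, fixing infinity. Put $\Delta_r=\overline\Delta\cup\{1<|\zeta|<r\}$, and choose $1<r_1<\dots<r_5$ with $\Delta_{r_5}\Subset D$.

If (B) holds, $E[f]$ has a convergent linearization over $\{1<|\zeta|<r_5\}$, by \S\ref{transp}. Lemma~\ref{glue}, with $U_1=\Delta_{r_2}$ and $U_2=\{|\zeta|>r_1\}$, gives the required normalization.

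Suppose (P) holds. We first replace $E[f]$ by an equivalent system over a large domain. Choose $\rho>r_5$ with $\Delta_\rho\supset\{|x|\le R_0\}$, and write $\vartheta=|\arg\zeta|\in[0,\pi]$. Apply Lemma~\ref{glue} to $E[f]$ and
$$U_1=\Delta_{r_3}\cup\{1<|\zeta|<r_5,\ \vartheta<3\},\qquad U_2=\{r_4<|\zeta|<2\rho,\ \vartheta<3\}.$$
Then apply it to the resulting system and
$$U_1'=\Delta_{r_2}\cup\{1<|\zeta|<\rho,\ \vartheta<2\},\qquad U_2'=\{r_1<|\zeta|<\rho,\ \vartheta>1\}.$$
Each time, the closure of the intersection has a simply connected neighborhood which contains no $p_j$ and over which the system converges. The linearization required by the lemma therefore exists, by \S\ref{transp}.

We obtain a convergent system over $U_1'\cup U_2'=\Delta_\rho$ which is analytically equivalent to $E[f]$ over $\Delta$. By the end of \S\ref{caseP} it has a convergent normalization. Composing the maps completes the proof. \qed

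\subsection{Proof of Theorem \ref{Tsharp}}

(i) Put $\alpha=A_\infty$. By Yoccoz \cite{Y} there is a nonlinearizable holomorphic germ with multiplier $e^{2\pi\ii\alpha}$. Since $\alpha<0$, by P\'erez-Marco and Yoccoz \cite{PY} it is conjugate to the holonomy of $\{u=0\}$ for some analytic equation $xu'=\alpha u(1+\gamma(x,u))$ with $\gamma(0,0)=0$. Multiplying $u$ by a nonvanishing analytic function of $x$ removes $\gamma(x,0)$. We get a germ
\be\label{saddle}
xu'=\alpha u+F(x,u),\qquad F=O(u^2),
\ee
whose formal linearization $w+h^*(x,w)$ converges in no neighborhood of $(0,0)$. By (NR), $h^*$ is the unique formal power series of order at least two in $w$ with $(x\partial_x+J_\alpha)h^*=F(x,w+h^*)$.

Suppose $h$ converges for a nonmeager set of $f\in\mathcal O(\CC)$. Since $h_n$ is a continuous polynomial in $f$ of degree less than $n$, Lemma~\ref{unif} gives $|h_n|_1\le C^n(1+|f|_r)^n$ for some $C$ and $r$. Replacing $F$ by $\eps^{-1}F(\eps x,\eps u)$, we may assume that its Taylor polynomials $F^{[M]}$ satisfy $\sup_M|F^{[M]}|_r<\infty$. Take $f=x^{S+1}F^{[M]}(zx,u)$. Then $|h_n|_1\le C_1^n$ for all $M$ and all $|z|\le1$.

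The coefficients of $h$ and $\phi$ are polynomials in $(x,z)$. Give $x^az^b$ the weight $a-b$. The terms of $f$ have weight $S+1$, and those of the reduced series $\phi$ have weight at most $S$. From
$$Lh+\phi(x,w+h)=f(x,w+h)$$
and Lemma~\ref{div}(b) we see, by induction on $n$, that the terms of $h_n$ have weight at most $0$. Let $h^0$ be the part of $h$ of weight $0$. The terms of weight $S+1$ in the equation give
$$(x\partial_x+J_\alpha)h^0=F^{[M]}(zx,w+h^0).$$
Thus, for given $a,n$ and large $M$, the coefficient of $x^aw^n$ in $h^*$ is the coefficient of $(zx)^aw^n$ in $h$. By Cauchy's inequality its modulus is at most $C_1^n$. So $h^*$ converges, a contradiction.

The argument for $\tilde h$ is the same, since the terms of \eqref{rec2} which contain $\psi$ also have weight at most $S$.

\smallskip
(ii) Here $S=0$, $Q=x(x-1)$, and $P$ has the form \eqref{Ps} with $A_\infty=2$ and $s=1+3R\ii$. Use \S\ref{test} with $\xi_1(u)=u$ and $n=\ell$. We have
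$$L_jx^{a-1}=\big(a-1+2(n+j)\big)x^a-\big(a-1+s(n+j)\big)x^{a-1},$$
so $\Pi_jx^a=\mu_j(a):=\big(s(n+j)\big)_a\big/\big(2(n+j)\big)_a$. Hence the $\varphi_j$ are the constants $c_j$ of \eqref{recc}. Passing to Riemann sums,
$$\lim|\mu_j(\nu\ell)|^{1/\ell}=\exp\int_0^\nu\log\gamma(t)\,dt,\qquad\gamma(t)=\frac{|s+t|}{2+t}.$$
In the variable $v=1/(2+t)$ the function $\gamma^2=(1-v)^2+9R^2v^2$ is convex, and it is larger at $v=1/3$ than at $v=0$. So $\gamma(t)>\gamma(1)$ for $0\le t<1$, and $\gamma(t)\le\gamma(1)$ for $t\ge1$. Therefore Lemma~\ref{dom} applies with
$$\beta=\exp\int_0^1\log\gamma(t)\,dt>\gamma(1)>R .$$

Suppose $\phi$ converges on a nonmeager subset of $\mathcal O(D)$. Lemma~\ref{unif} gives $r$ such that, for all polynomial $f$,
$$|\phi_n^{(j)}(f)|_1\le r^n\sup_{|x|\le R,\,|u|\le r}|f|^j .$$
As in \S\ref{concl}, this implies $|c_j|\le r^{2\ell+j+1}(C\ell R^\ell)^{j+1}$. Hence $\beta^{j+1}\le r^2R^{j+1}$ for all $j$, which contradicts $\beta>R$. \qed

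\section{Proofs of Lemmas \ref{div}--\ref{glue}}\label{PL}

\subsection{Division: proof of Lemma \ref{div}}

Let $N=\dim\PP_n$. Let $\mathcal A^0$ be the Banach space of $\PP_n$-valued functions holomorphic in $\Delta$ and continuous on $\overline\Delta$, and let $\mathcal A^1=\{y\in\mathcal A^0:y'\in\mathcal A^0\}$.

The map $\partial_x:\mathcal A^1\to\mathcal A^0$ has index $N$. Multiplication by $Q$ on $\mathcal A^0$ has index $-N(S+2)$. The map $J_P:\mathcal A^1\to\mathcal A^0$ is compact. So $L$ has index $-N(S+1)$, and
$$\mathcal L:(y,\phi)\mapsto Ly+\phi\qquad(y\in\mathcal A^1,\ \deg\phi\le S)$$
is a Fredholm operator of index zero.

Let $Ly+\phi=0$. This linear equation has no finite singularity outside $\Delta$. Every loop in $\CC\setminus\{p_j\}$ can be deformed into $\Delta\setminus\{p_j\}$, so the continuation of $y$ is single-valued, hence entire. For large $x$ we have $\|y'\|\le C(1+\|y\|)/|x|$. Thus $y$ has polynomial growth and is a polynomial. If $y_\kappa x^\kappa$ is its leading term, the coefficient of $x^{\kappa+S+1}$ in $Ly+\phi$ is
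\be\label{lead}
(\kappa+J_{A_\infty})\,y_\kappa .
\ee
Under the invertibility assumption this forces $y=0$ and $\phi=0$. (This uniqueness argument follows \cite[\S4.2]{C}.) So $\mathcal L$ is an isomorphism. Exhausting $D$ by such domains $\Delta$ proves (a).

For (b), let $g_ax^a$ be the leading term of $g$ in $x$. If $a\ge S+1$, subtract
$$L\big(x^{a-S-1}(a-S-1+J_{A_\infty})^{-1}g_a\big).$$
This lowers the degree in $x$. It does not raise the total degree in $(x,P^\flat)$, because $L$ raises that degree by at most $S+1$. Repeating the step proves (b).

Finally, let $\kappa+J_{A_\infty}$ be singular. The pairs $(y,\phi)$ with $y$ a polynomial of degree at most $\kappa$ are mapped by $\mathcal L$ into the polynomials of degree at most $\kappa+S+1$. The two spaces have the same dimension, and by \eqref{lead} the map is not onto. So $\mathcal L$ has a nonzero kernel. Having index zero, it has a proper closed range in $\mathcal A^0$. Polynomials are dense in $\mathcal A^0$ by Mergelyan's theorem, so one of them is outside the range. \qed

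\subsection{An energy estimate: proof of Lemma \ref{est}}

Put $\theta=x\partial_x$, $B(x)=J_{\sigma xA(x)}$ and $\tilde g=\sigma xg/Q$. The equation becomes
\be\label{en}
\sigma\theta y+By+\sigma x\phi/Q=\tilde g .
\ee
On $|x|=R$ the Laurent series of $x\phi/Q$ contains only negative powers, and that of $y$ only nonnegative powers. So these two functions are orthogonal in $L^2$, and $\Re\langle\sigma\theta y,y\rangle_{L^2}\ge0$. By \eqref{N3}, $\Re\langle Bq,q\rangle\ge n\|q\|^2$ for $n\ge n_0$, and $\|B\|+\|\theta B\|\le Cn$.

Let $n\ge n_0$. Pairing \eqref{en} with $y$ gives $n\|y\|_{L^2}\le\|\tilde g\|_{L^2}$. Applying $\theta$ to \eqref{en} and pairing with $\theta y$ gives, in the same way,
$$n\|\theta y\|_{L^2}\le\|\theta\tilde g\|_{L^2}+Cn\|y\|_{L^2}.$$
Hence $n\|y\|_{H^1}\le C\|g\|_{H^1}$. Projecting \eqref{en} onto the negative powers gives $\|\phi\|_{L^2}\le C\|g\|_{L^2}$, which suffices since $\deg\phi\le S$.

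The finitely many $n<n_0$ are covered by Lemma~\ref{div}(a), because the $H^1$ norm dominates the supremum. \qed

\subsection{Small divisors: proof of Lemma \ref{ann}}

\subsubsection{The outer circle}
By (B), the linear system has a fundamental matrix $\Phi(x)x^{A_\infty}$ with $\Phi^{\pm1}$ holomorphic and bounded for $|x|\ge R_0$ \cite[Chapter 4]{CL}. Let $R>R_0$ be arbitrary, $\|g\|_X\le1$ and $|x_1|=R$. With $u=\Phi(x)v$ and $x=x_1e^{\ii t}$, the system $E[g]$ becomes
$$\frac{dv}{dt}=\ii A_\infty v+\frac{\ii x}{Q(x)}\,\Phi^{-1}g(x,\Phi v).$$
The last term is $O(|v|^2)$ on a fixed ball, uniformly in $R$, $x_1$ and $g$. So the time-$2\pi$ map is defined and uniformly bounded on a fixed ball. Its linear part is $e^{2\pi\ii A_\infty}$, and it is linearized by $\Phi(x_1)^{-1}\circ(\id+k[g](x_1,\cdot))\circ\Phi(x_1)$. By the uniform version of Bruno's theorem (\S\ref{ub-sec}) and \eqref{N1},
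\be\label{outer}
\|k_n[g](x_1)\|\le C_1^{\,n-1},
\ee
where $C_1\ge1$ \emph{does not depend on $R$}, $x_1$ or $g$.

\subsubsection{Moving inward}
Put $T=\log(2C_1)$ and $R=R_0e^{-T\Re\sigma}$; recall that $\Re\sigma<0$. The spirals $x(t)=x_1e^{\sigma t}$, with $|x_1|=R$ and $0\le t\le T$, stay in the closed annulus, and their endpoints fill the circle $|x|=R_0$. Set
$$z_n(t)=e^{(n-1)(t-T)}k_n(x(t)),\qquad\tilde g_n(t)=e^{(n-1)(t-T)}g_n(x(t)).$$
By \eqref{outer}, $\|z_n(0)\|\le2^{1-n}$. Also $\|\tilde g_n\|\le\gamma_n:=\sup_x\|g_n(x)\|$. Equation \eqref{keq} becomes
$$\dot z_n+\big(J_{\sigma xA(x)}-(n-1)\big)z_n=-\frac{\sigma x}{Q}\Big(\tilde g_n+\sum_{a+b=n+1}dz_a\,\tilde g_b\Big).$$
Let $C_0=\sup_{|x|\ge R_0}\|\sigma xA(x)\|$. By \eqref{pos} and \eqref{N3}, the Hermitian part of $J_{\sigma xA(x)}-(n-1)$ is at least $n-C_0$. So the propagator of the homogeneous equation from $t'$ to $t\ge t'$ has norm at most $e^{C_0T}e^{-n(t-t')}$.

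Let $Z_n=n\sup\|z_n(t)\|$, the supremum being over all $t$ and $x_1$. Variation of constants and \eqref{N2} give
$$Z_n\le C_2\Big(n2^{1-n}+\gamma_n+\sum_{a+b=n+1}Z_a\gamma_b\Big),$$
with $C_2\ge1$ independent of $n$ and $g$. Summing over $n\le N$,
$$\sum_{n\le N}Z_n\le4C_2+C_2\|g\|_X\sum_{n\le N}Z_n .$$
For $\|g\|_X<1/(2C_2)$ we get $\sum_nZ_n\le8C_2$. Since $z_n(T)=k_n(x(T))$, the lemma follows. \qed

\subsection{Gluing: proof of Lemma \ref{glue}}

Let $U=U_1\cap U_2$. Choose a smooth, compactly supported $\chi$ equal to $1$ near $\overline{U_1\setminus U_2}$ and to $0$ near $\overline{U_2\setminus U_1}$. For $y$ bounded and holomorphic on $U$, extend $y\,\partial\chi/\partial\bar x$ by zero, and let $v$ be its convolution with $1/(\pi x)$. Put
$$\Theta_1y=(\chi-1)y-v\ \text{ on }U_1,\qquad\Theta_2y=\chi y-v\ \text{ on }U_2,$$
the products being extended by zero. These functions are holomorphic and bounded by $C\sup|y|$. Moreover $\Theta_2y-\Theta_1y=y$ on $U$, and $\Theta_2y=O(1/x)$ at infinity. The construction preserves holomorphic dependence on parameters.

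After rescaling, $k$ and $dk$ are as small as we wish on $U\times\{|w|<2\}$. Consider the Banach space of bounded holomorphic maps $y:U\times\{|w|<1\}\to\CC^d$ which are $O(|w|^2)$. The map $y\mapsto k(x,w+\Theta_1y)$ is a contraction of a small ball of this space. Let $y$ be its fixed point and $h^i=\Theta_iy$. Then
\be\label{fact}
(\id+k)\circ(\id+h^1)=\id+h^2\qquad\text{over }U .
\ee
Define $g$ over $U_1$ by requiring that $\id+h^1$ take $E[g]$ to $E[f]$, and over $U_2$ by requiring that $\id+h^2$ take $E[g]$ to $E[0]$. By \eqref{conj} both definitions give convergent series, and by \eqref{fact} they agree over $U$.

If $U_1\cup U_2=\CC$, the coefficients of $g$ are entire. Near infinity $g=-(I+dh^2)^{-1}Lh^2$, with $h^2=O(x^{-1})$ and $\partial_xh^2=O(x^{-2})$. So the coefficients are $O(x^S)$, and $g$ is reduced. \qed

\section{Appendices}\label{App}

\subsection{Norms on $\PP_n$}\label{norms}

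Fix a Hermitian product on $\CC^d$. Identify $q\in\PP_n$ with the symmetric linear map $\hat q:(\CC^d)^{\otimes n}\to\CC^d$ such that $q(u)=\hat q(u,\dots,u)$. Give $\PP_n$ the Hilbert--Schmidt product of these maps. If $q=\sum q_mu^m$ in orthonormal coordinates, then $\|q\|^2=\sum|q_m|^2m!/n!$. By the Cauchy--Schwarz inequality and Cauchy's inequalities,
\be\label{N1}
\sup_{|u|\le1}|q(u)|\le\|q\|\le d^{\,n}\sup_{|u|\le1}|q(u)| .
\ee
Symmetrization is an orthogonal projection, and composing $\hat q$ with a linear map multiplies its norm by at most the operator norm of that map. Hence, for homogeneous $r$ and $r_i$,
\be\label{N2}
\|dq\cdot r\|\le n\|q\|\,\|r\|,\qquad\|\hat q(r_1,\dots,r_n)\|\le\|q\|\prod_i\|r_i\| .
\ee
Finally, $J_Mq$ corresponds to $\hat q\circ\sum_{i=1}^nM^{(i)}-M\hat q$, where $M^{(i)}$ is $M$ acting on the $i$-th factor. Therefore
\be\label{N3}
\|J_M\|\le(n+1)\|M\|,\qquad\Re\langle J_Mq,q\rangle\ge(2n-\|M\|)\|q\|^2,
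\ee
the second inequality holding when $\Re\langle Mv,v\rangle\ge2|v|^2$ for all $v$.

\subsection{Transport along paths}\label{transp}

Let $\gamma$ be a path from $x_0$ to $x$ avoiding the $p_j$. Solving $E[g]$ along $\gamma$, order by order in the initial value, gives a formal diffeomorphism $\mathcal T^g_\gamma$ of $(\CC^d,0)$. It converges if $g$ does. A map $H=\id+h$ takes $E[g]$ to $E[f]$ if and only if, for all such paths,
\be\label{tr}
H(x,\cdot)=\mathcal T^f_\gamma\circ H(x_0,\cdot)\circ(\mathcal T^g_\gamma)^{-1}.
\ee
Three consequences were used above.

First, suppose that $f$ and $g$ converge over $D$, that $h$ is a series over $D$, and that $H(x_0,\cdot)$ converges. Then $h$ converges over $D$. This follows from \eqref{tr} away from the $p_j$, and from the maximum principle for $h_n$ near them.

Second, over a simply connected domain containing no $p_j$, every convergent system has a convergent linearization. It is given by \eqref{tr} with $H(x_0,\cdot)=\id$.

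Third, assume (B), and consider an annulus which separates the $p_j$ from infinity. The holonomy $\mathcal T$ of $E[g]$ around it has a linear part $M$ conjugate to $e^{2\pi\ii A_\infty}$. The monodromy of $Ly=0$ on $\PP_n$ is $q\mapsto M\circ q\circ M^{-1}$, and $1$ is not one of its eigenvalues. So $L$ is bijective on single-valued $\PP_n$-valued functions, and variation of constants shows that its inverse is bounded on a closed round annulus. Hence \eqref{keq} has a unique solution $k[g]$ over the annulus. By \eqref{tr}, $\id+k[g](x_0,\cdot)$ is the formal linearization of $\mathcal T$. If $g$ converges, so does $k[g]$, by Bruno's theorem below and \eqref{tr}.

\subsection{Uniform bounds}\label{ub-sec}

The following is a version of the argument in \cite{Il} and \cite{PM}.

\begin{Lemma}\label{unif}
Let $\mathcal X$ be a complex Fr\'echet space. For $n\ge2$ let $T_n$ be a continuous polynomial map of degree at most $n$ from $\mathcal X$ to a normed space. Suppose that $\sup_n\|T_n(f)\|^{1/n}<\infty$ for a nonmeager set of $f$. Then there are a constant $C$ and a continuous seminorm $|\cdot|$ such that $\|T_n(f)\|\le C^n(1+|f|)^n$ for all $f$ and $n$.
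\end{Lemma}

\begin{proof}
One of the closed sets $\{f:\|T_n(f)\|\le N^n\text{ for all }n\}$ has an interior point $f_0$. So it contains $\{|f-f_0|\le1\}$ for some continuous seminorm. For any $f$, the polynomial $z\mapsto T_n(f_0+z(f-f_0))$ is bounded by $N^n$ for $|z|\le(1+|f-f_0|)^{-1}$. Since its degree is at most $n$, its value at $z=1$ has norm at most $N^n(1+|f-f_0|)^n$.
\end{proof}

Bruno's theorem \cite{Br}, \cite{Po} states the following. If (B) holds and $M=e^{2\pi\ii A_\infty}$, then for every holomorphic germ $Mv+F(v)$ with $F=O(|v|^2)$, the unique formal linearization tangent to the identity converges.

The term of degree $n$ of this linearization is a polynomial in $F$ of degree less than $n$. Apply Lemma~\ref{unif} to the Banach space of bounded $F$ on a fixed ball. It shows that this term is at most $C^n$, with $C$ depending only on $M$, the ball and a bound for $F$. This is the uniform version used for \eqref{outer}.

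\begin{thebibliography}{99}

\bibitem{Br} A. D. Bruno, \emph{Analytical form of differential equations}, Trans. Moscow Math. Soc. 25 (1971), 131--288; 26 (1972), 199--239.

\bibitem{Ca} B. C. Carlson, \emph{Expansion of analytic functions in Jacobi series}, SIAM J. Math. Anal. 5 (1974), 797--808.

\bibitem{CL} E. A. Coddington, N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{C} R. D. Costin, \emph{Differential systems with Fuchsian linear part: correction and linearization, normal forms and multiple orthogonal polynomials}, arXiv:0808.3499.

\bibitem{C1} R. D. Costin, \emph{Nonlinear perturbations of Fuchsian systems: corrections and linearization, normal forms}, Nonlinearity 21 (2008), 2073--2082.

\bibitem{C2} R. D. Costin, \emph{Analytic linearization of nonlinear perturbations of Fuchsian systems}, Nonlinearity 21 (2008), 2083--2097.

\bibitem{CD} R. D. Costin, M. David, \emph{Jacobi series for general parameters and applications}, arXiv:1606.02642.

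\bibitem{CK} R. D. Costin, M. D. Kruskal, \emph{Nonintegrability criteria for a class of differential equations with two regular singular points}, Nonlinearity 16 (2003), 1295--1317.

\bibitem{EV} J. \'Ecalle, B. Vallet, \emph{Correction and linearization of resonant vector fields and diffeomorphisms}, Math. Z. 229 (1998), 249--318.

\bibitem{Il} Yu. S. Ilyashenko, \emph{Divergence of series that reduce an analytic differential equation to linear normal form at a singular point}, Funct. Anal. Appl. 13 (1979).

\bibitem{Kl} M. Klimek, \emph{Pluripotential Theory}, Oxford University Press, 1991.

\bibitem{Lo} F. Loray, \emph{A preparation theorem for codimension-one foliations}, Ann. of Math. 163 (2006), 709--722.

\bibitem{Ma} B. Malgrange, \emph{Sur les points singuliers des \'equations diff\'erentielles}, Enseign. Math. 20 (1974), 147--176.

\bibitem{PM} R. P\'erez-Marco, \emph{Total convergence or general divergence in small divisors}, Comm. Math. Phys. 223 (2001), 451--464.

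\bibitem{PY} R. P\'erez-Marco, J.-C. Yoccoz, \emph{Germes de feuilletages holomorphes \`a holonomie prescrite}, Ast\'erisque 222 (1994), 345--371.

\bibitem{Po} J. P\"oschel, \emph{On invariant manifolds of complex analytic mappings near fixed points}, Exposition. Math. 4 (1986), 97--109.

\bibitem{RT} C. Rousseau, L. Teyssier, \emph{Analytic normal forms and inverse problems for unfoldings of 2-dimensional saddle-nodes with analytic center manifold}, arXiv:1810.04890.

\bibitem{Y} J.-C. Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque 231 (1995), 1--88.

\end{thebibliography}

\end{document}
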